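\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Quat}{\mathbb H}
\newcommand{\W}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Minimizing Willmore Klein bottles]{A short proof of the existence of minimizing Willmore Klein bottles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuning, Hirsch and M\"ader-Baumdicker proved that the Willmore energy of Klein bottles in $\R^n$, $n\geq4$, has an embedded minimizer with energy below $8\pi$. They also classified the Klein bottles in $\R^4$ with energy $8\pi$ and Euler normal number $\pm4$. We give short proofs of both theorems. A trigonometric example replaces the gluing construction. The blow-up analysis of degenerating conformal classes is replaced by an ordinary differential equation along a single curve, which also yields a rate. The surfaces with energy $8\pi$ are written as quotients of theta functions, and each conformal class turns out to contain exactly one of them up to M\"obius transformations.
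\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Sigma\to\R^n$ be an immersion of a closed surface, with area measure $\mu$, second fundamental form $A$ and mean curvature vector $H=\operatorname{tr}A$. Its Willmore energy
\[
 \W(f)=\frac14\int_\Sigma|H|^2\,d\mu
\]
is invariant under M\"obius transformations that keep the surface away from infinity. By the work of Li and Yau \cite{LY}, a point with $k$ preimages forces $\W(f)\geq4\pi k$, and an immersed $\R P^2$ has energy at least $6\pi$.

The Klein bottle $K$ does not embed in $\R^3$, so energies below $8\pi$ require $n\geq4$. In $\R^4$ the regular homotopy class of $f$ is determined by its Euler normal number $e(f)$ \cite{Hirsch}, and embedded Klein bottles realize exactly the values $-4,0,4$ \cite{Massey}. Breuning, Hirsch and M\"ader-Baumdicker \cite{BHM} showed that $\W$ has a minimizer in each of these three classes. We reprove their two theorems. The first concerns the absolute minimum.

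\begin{theorem}\label{thmA}
Let $n\geq4$, and let $\beta_2^n$ be the infimum of $\W$ over all smooth immersions $K\to\R^n$. Then $\beta^n_2\leq\frac52\pi^2<8\pi$, and $\beta_2^n$ is the energy of a smooth embedding.
\end{theorem}

The bound $\frac52\pi^2$ is chosen for its easy proof. Lawson's bipolar Klein bottle $\tilde\tau_{3,1}$ has energy about $6.682\pi$ and is conjectured to be the minimizer \cite{HM}.

For $r>0$ put
\[
 M_r=\C/(\Z+ir\Z),\qquad I(z)=\bar z+\tfrac12,\qquad K_r=M_r/\langle I\rangle .
\]
The second theorem deals with the classes $e=\pm4$.

\begin{theorem}\label{thmB}
\begin{enumerate}
\item For each $r>0$ there is a smooth conformal embedding $f_1^r:K_r\to\R^4$ with $\W(f_1^r)=8\pi$ and $e(f_1^r)=-4$, whose double cover $M_r\to\R^4$ is twistor holomorphic. Its mirror image $f_2^r$ has energy $8\pi$ and $e(f_2^r)=4$.
\item Every immersion $f:K\to\R^4$ with $\W(f)=8\pi$ and $|e(f)|=4$ is an embedding. It minimizes $\W$ in its regular homotopy class and is therefore a Willmore surface. Up to reparametrization, and up to a reflection if $e(f)=4$, it is given by formula \eqref{formula} below.
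\item The image of such an $f$ is M\"obius equivalent to $f_1^r(K_r)$ for exactly one $r$. In particular, different values of $r$ give inequivalent surfaces.
\end{enumerate}
\end{theorem}

That $r$ is the only M\"obius invariant of these surfaces is a small addition to the classification in \cite{BHM}.

The main difficulty in Theorem~\ref{thmA} is to keep the conformal classes of a minimizing sequence from degenerating. In \cite{BHM} this is done by a blow-up analysis modelled on the one of Kuwert and Li for tori \cite{KL}; see also \cite{KS}. One rescales and inverts the surfaces, extracts limits on infinite cylinders, excludes collapse, and studies the branch points and ends of the limits. We prove instead an inequality for a single surface.

\begin{theorem}\label{thmC}
There is an absolute constant $C$ such that every smooth conformal immersion $f:K_r\to\R^n$ satisfies
\[
 \W(f)\geq8\pi-C\min\{r,1/r\}^{1/2}.
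\]
\end{theorem}

The idea is that the flux of $\log|f-p|^2$ through most circles of a long cylinder is close to $4\pi\Z$. When two M\"obius bands separate, we find a difference of two such fluxes that lies, up to a small error, between $12\pi-\W(f)$ and $\W(f)$. If $\W(f)<8\pi$, this interval contains no multiple of $4\pi$.

To pass from Theorem~\ref{thmC} to a minimizer we quote, as \cite{BHM} does, the compactness theorem of Kuwert and Li for \emph{convergent} conformal structures and Rivi\`ere's regularity theorem. They are stated as Theorems~\ref{KL} and~\ref{Riv}. Everything else that we quote is classical, and no result of \cite{BHM} is used.

Several ingredients are known. Identity \eqref{simon} underlies Simon's monotonicity formula \cite{Simon}. Lemma~\ref{band} is the Hersch--Li--Yau argument \cite{Hersch,LY} with a cutoff; Girouard \cite{Gir} compared long M\"obius bands with $\R P^2$ in the related eigenvalue problem. Integrality at ends and branch points goes back to M\"uller and \v Sver\'ak \cite{MS}, and estimates in necks appear in \cite{BR}. Lemma~\ref{flux} is an elementary relative of these results, which we have not found in the literature. Our comparison surface, which takes the place of the connected sum from \cite{BK}, has the rotational symmetry of $\tilde\tau_{3,1}$ \cite{JNP} but a circle as its profile. Ni and Wang \cite{NW} recently gave explicit flat Klein bottles in $\R^5$ with energy below $8\pi$. Karpukhin, Kusner, McGrath and Stern \cite{KKMS} embed every closed non-orientable surface minimally in $\mathbb S^4$ with area below $8\pi$. They note that this yields Willmore minimizers of every topological type, referring to work of A.~West that we have not seen. For Theorem~\ref{thmB} we keep the twistor approach of \cite{Friedrich,BHM}, in a matrix form of the quaternionic calculus of \cite{BFLPP}.

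Section~\ref{sec2} lists the conformal classes of $K$. Section~\ref{sec3} proves Theorem~\ref{thmB}. Section~\ref{sec4}, which is independent of Section~\ref{sec3}, contains the comparison surface and the proofs of Theorems~\ref{thmC} and~\ref{thmA}.

\section{Conformal structures on the Klein bottle}\label{sec2}

We include a proof of the following classical fact.

\begin{lemma}\label{moduli}
Every Riemannian Klein bottle is conformally diffeomorphic to $K_r$ for exactly one $r>0$.
\end{lemma}

\begin{proof}
The oriented double cover is conformally a torus $\C/\Gamma$. The deck involution lifts to an antiholomorphic affine map whose square is a translation in $\Gamma$. The lift is thus an orientation reversing isometry, and in suitable coordinates it reads $z\mapsto\bar z+c$ with $c\in\R$. It follows that $\bar\Gamma=\Gamma$ and $2c\in\Gamma$. As $2\Re\Gamma\subset\Gamma$, we can scale so that $\Gamma\cap\R=\Z$. Then $\Z\subset\Re\Gamma\subset\frac12\Z$ and $c\in\frac12\Z$. The absence of fixed points means that $c\notin\Re\Gamma$. Hence $c\in\frac12+\Z$ and $\Re\Gamma=\Z$, which gives $\Gamma=\Z+ir\Z$ for some $r>0$.

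A conformal diffeomorphism $K_r\to K_{r'}$ lifts to a similarity of $\C$ that conjugates the deck groups. It preserves the horizontal direction, which is that of the glide axes, and maps $\Z+ir\Z$ onto $\Z+ir'\Z$. Thus $r=r'$.
\end{proof}

We regard a map $f$ on $K_r$ also as an $I$-invariant map on $M_r$. When the distinction matters we call the latter $\tilde f$. For immersions we have $\W(\tilde f)=2\W(f)$ and, in $\R^4$, $e(\tilde f)=2e(f)$.

\section{Klein bottles in $\R^4$ with Euler normal number $\pm4$}\label{sec3}

Define $j:\C^2\to\C^2$ by $j(v_0,v_1)=(-\bar v_1,\bar v_0)$. We identify $\R^4=\C^2$ with the algebra $\Quat$ of complex matrices commuting with $j$, by
\[
 q=(q_1,q_2)\longleftrightarrow\begin{pmatrix}q_1&-q_2\\ \bar q_2&\bar q_1\end{pmatrix}.
\]
For a unit vector $v\in\C^2$ the map $q\mapsto qv$ is a real linear isometry $\R^4\to\C^2$. It reverses orientation, as one sees for $v=(1,0)$. Each line $\ell=\C v$ therefore defines a negatively oriented orthogonal complex structure $J_\ell$ on $\R^4$, by $(J_\ell q)v=iqv$. The twistor space of $\R^4$ consists of the pairs $(q,\ell)$. Its complex structure is the one for which $(q,\ell)\mapsto[v:qv]\in\C P^3$ is holomorphic \cite{AHS,Friedrich}.

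Let $f:K_r\to\R^4$ be a conformal immersion, with $z=x+iy$ and $|f_x|=|f_y|=e^u$. The matrix $f_x^{-1}f_y$ is a unit imaginary quaternion, so it has eigenvalues $\pm i$. Let $\ell:M_r\to\C P^1$ be the eigenline for $i$, and let $v$ be a local unit section of $\ell$. With $f_{\bar z}=\frac12(f_x+if_y)$ we have
\begin{equation}\label{kernel}
 f_{\bar z}\,v=0,\qquad f_{\bar z}\,jv=f_x\,jv .
\end{equation}
Since $J_\ell f_x=f_y$, the pair $(f,\ell)$ is the twistor lift of $\tilde f$. One calls $\tilde f$ \emph{twistor holomorphic} if this lift is holomorphic. By \eqref{kernel}, $f$ maps holomorphic sections of $\ell$ to holomorphic functions. Hence $\tilde f$ is twistor holomorphic if and only if $\ell$ is holomorphic. Moreover, $I$ changes the sign of $f_y$ but not of $f_x$, so $\ell\circ I=j\ell$.

The next statement is Wintgen's inequality \cite{Wintgen} together with its equality case \cite{Friedrich}.

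\begin{proposition}\label{wintgen}
We have $\deg\ell=-e(f)$ and $\W(f)\geq2\pi|e(f)|$. The equality $\W(f)=-2\pi e(f)$ holds if and only if $\ell$ is holomorphic.
\end{proposition}

\begin{proof}
Restriction to $\ell$ identifies the complex bundle $(M_r\times\R^4,J_\ell)$ with $\operatorname{Hom}(\ell,\C^2)$, which has Chern number $2\deg\ell$. This bundle is the sum of the trivial bundle $TM_r$ and the normal bundle with its orientation reversed. Thus $2\deg\ell=-e(\tilde f)=-2e(f)$.

Let $\Pi$ be the orthogonal projection onto $j\ell=\ell^\perp$. Differentiate $f_{\bar z}v=0$ with respect to $z$, and use $f_{z\bar z}=\frac14e^{2u}H$ and \eqref{kernel}. This gives $\frac14e^u|H|=|\Pi v_z|$. The Fubini--Study form of total area $\pi$ pulls back under $\ell$ to $(|\Pi v_z|^2-|\Pi v_{\bar z}|^2)\,dx\,dy$. Therefore
\[
 \W(f)=2\int_{M_r}|\Pi v_z|^2\,dx\,dy=2\pi\deg\ell+2\int_{M_r}|\Pi v_{\bar z}|^2\,dx\,dy .
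\]
The last integral vanishes exactly when $\ell$ is holomorphic. A reflection of $\R^4$ changes the sign of $e(f)$, which gives the inequality with $|e(f)|$.
\end{proof}

We now introduce the theta functions. For $\kappa\in\C\setminus\{0\}$ let $V_\kappa$ be the space of entire functions with
\[
 \varphi(z+1)=-\varphi(z),\qquad\varphi(z+ir)=\kappa\,e^{4\pi r-8\pi iz}\varphi(z).
\]
By the argument principle, a nonzero $\varphi\in V_\kappa$ has four zeros on $M_r$, counted with multiplicity. Put
\[
 \varphi^*(z)=\overline{\varphi(\bar z+\tfrac12)},\qquad\vec\varphi=(\varphi,\varphi^*):\C\to\C^2 .
\]
Substitution shows that $\varphi^*\in V_{1/\bar\kappa}$ and
\begin{equation}\label{star}
 \varphi^{**}=-\varphi,\qquad\vec\varphi\circ I=-j\vec\varphi .
\end{equation}
Comparing Fourier coefficients, one finds that $V=V_1$ has the basis
\[
 \theta_a(z)=\sum_{m\in a+4\Z}e^{-\pi rm^2/4+2\pi imz},\qquad a=\pm\tfrac12,\ \pm\tfrac32,
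\]
and that $\theta_a^*=e^{-\pi ia}\theta_{-a}$. For $q\in\Quat$ and $\varphi\in V$ put $q\cdot\varphi=q_1\varphi-q_2\varphi^*$. Then $\overrightarrow{q\cdot\varphi}=q\vec\varphi$, so $V$ is a left $\Quat$-vector space of dimension two.

We call $(\varphi,\psi)$ \emph{admissible} if it is an $\Quat$-basis of $V$ and $\varphi,\varphi^*$ have no common zero. The pair $(\theta_{1/2},\theta_{3/2})$ is admissible. To see this, recall that Jacobi's function $\vartheta(w|\tau)=\sum_{k\in\Z}e^{\pi ik^2\tau+2\pi ikw}$ has simple zeros at $\frac{1+\tau}2+\Z+\tau\Z$ and no others. Now $\theta_a(z)$ is an exponential times $\vartheta(4z+ira\,|\,4ir)$. Its zeros therefore satisfy $\Im z\equiv\frac r2-\frac{ra}4$ modulo $r$, and these heights differ for $a=\pm\frac12$.

For an admissible pair define $f:\C\to\Quat$ by $f\vec\varphi=\vec\psi$. Explicitly,
\begin{equation}\label{formula}
 f=\frac{\bigl(\psi\,\overline{\varphi}+\overline{\psi^*}\,\varphi^*,\ \ \overline{\psi^*}\,\varphi-\psi\,\overline{\varphi^*}\bigr)}{|\varphi|^2+|\varphi^*|^2}.
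\end{equation}

\begin{theorem}\label{class}
For every admissible pair, \eqref{formula} is a conformal embedding of $K_r$ with $\W(f)=8\pi$ and $e(f)=-4$, and $\tilde f$ is twistor holomorphic. Conversely, every conformal immersion $f:K_r\to\R^4$ with $\W(f)=8\pi$ and $e(f)=-4$ has this form after a real translation of $z$.
\end{theorem}

\begin{proof}
The map \eqref{formula} is doubly periodic because $\vec\varphi$ and $\vec\psi$ have the same multipliers. It is $I$-invariant by \eqref{star}. Differentiating $f\vec\varphi=\vec\psi$ gives $f_{\bar z}\vec\varphi=0$, that is, $f_y\vec\varphi=if_x\vec\varphi$. Hence $f_x$ and $f_y$ are orthogonal and of equal length.

Fix $z_0\in M_r$, and put $q=f(z_0)$ and $\eta=\psi-q\cdot\varphi\neq0$. Then $\vec\eta=(f-q)\vec\varphi$. Suppose that $f(z_1)=q$ for some $z_1\notin\{z_0,Iz_0\}$, or that $df(z_0)=0$. In the first case $\eta$ and $\eta^*$ both vanish at $z_0,Iz_0,z_1,Iz_1$. In the second case both vanish to second order at $z_0$ and $Iz_0$. Either way they have the same four zeros, so $\eta^*=c\eta$ for a constant $c$. This gives $-\eta=\eta^{**}=|c|^2\eta$, which is impossible. Thus $f$ embeds $K_r$. The map $\ell=[\varphi:\varphi^*]$ is holomorphic of degree four, and Proposition~\ref{wintgen} yields $e(f)=-4$ and $\W(f)=8\pi$.

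For the converse, Proposition~\ref{wintgen} and $\ell\circ I=j\ell$ show that $\ell=[1:g]$, where $g$ is meromorphic of degree four and $g\circ I=-1/\bar g$. Let $z_1,\dots,z_4$ be the poles of $g$, with multiplicity. The function
\[
 \varphi(z)=e^{\pi iz}\prod_{k=1}^4\vartheta\bigl(z-z_k+\tfrac{1+ir}2\,\big|\,ir\bigr)
\]
lies in some $V_\kappa$ and vanishes exactly at the $z_k$. Then $\varphi^*$ vanishes exactly at the points $Iz_k$, which are the zeros of $g$. So $E=\varphi^*/(g\varphi)$ is entire and has no zeros, and
\[
 E(z+1)=E(z),\qquad E(z+ir)=|\kappa|^{-2}E(z).
\]
By Liouville's theorem $E'/E$ is constant, so $E=c\,e^{2\pi imz}$ with $m\in\Z$. From \eqref{star} and $g\circ I=-1/\bar g$ we get
\[
 1=(E\circ I)\,\bar E=|c|^2(-1)^m .
\]
Thus $|c|=1$ and $m$ is even. We may therefore replace $\varphi$ by $c'e^{\pi imz}\varphi$, and for a suitable constant $c'$ this makes $E\equiv1$. The new $\kappa$ then has modulus one. A translation by $x_0\in\R$ commutes with $I$ and multiplies $\kappa$ by $e^{-8\pi ix_0}$, so we can arrange $\kappa=1$.

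Now $\varphi\in V$, and $\vec\varphi$ is a nowhere vanishing section of $\ell$ over $\C$. By \eqref{kernel}, $f\vec\varphi$ is holomorphic, so its components lie in $V$. Since $(f\vec\varphi)\circ I=-j(f\vec\varphi)$, it equals $\vec\psi$ for some $\psi\in V$. Finally $\psi\notin\Quat\cdot\varphi$, because $f$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For (1), let $f_1^r$ be given by the pair $(\theta_{1/2},\theta_{3/2})$. The embeddedness and the formula in (2) follow from Lemma~\ref{moduli} and Theorem~\ref{class}. The minimizing property follows from Proposition~\ref{wintgen}, since $e$ is invariant under regular homotopy.

For (3), note that two admissible pairs in $V$ are related by
\[
 \varphi'=a\cdot\varphi+b\cdot\psi,\qquad\psi'=c\cdot\varphi+d\cdot\psi
\]
with an invertible quaternionic matrix. The corresponding embeddings satisfy $f'=(c+df)(a+bf)^{-1}$, so they differ by a M\"obius transformation. A M\"obius transformation taking $f_1^r(K_r)$ to $f_1^{r'}(K_{r'})$ induces a conformal diffeomorphism $K_r\to K_{r'}$. Hence $r=r'$ by Lemma~\ref{moduli}.
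\end{proof}

\section{A minimizing Klein bottle with energy below $8\pi$}\label{sec4}

We begin with the comparison surface.

\begin{proposition}\label{example}
There is an immersed Klein bottle in $\R^4$ with Willmore energy at most $\frac52\pi^2$.
\end{proposition}

\begin{proof}
The map
\[
 f(x,y)=\bigl(\cos y,\ e^{ix}\sin y,\ \tfrac12e^{2ix}\bigr)\in\R\times\C\times\C
\]
is invariant under $(x,y)\mapsto(x+\pi,-y)$ and $(x,y)\mapsto(x,y+2\pi)$. It induces the metric $h^2dx^2+dy^2$, where $h^2=1+\sin^2y\in[1,2]$, so it immerses a Klein bottle. The vectors $n_1=(\cos y,e^{ix}\sin y,0)$ and $n_2=(0,0,e^{2ix})$ are orthonormal and normal to $f$, and
\[
 f_{yy}=-n_1,\qquad f_{xx}=-\sin^2y\;n_1-2n_2-\sin y\cos y\;f_y .
\]
Hence $H=-(2-h^{-2})n_1-2h^{-2}n_2$, and
\[
 5-h|H|^2=5-4h+4h^{-1}-5h^{-3}=h^{-3}(h-1)(5+5h+h^2-4h^3).
\]
This is nonnegative, because $4h^3\leq8h\leq5h+5$. Integrating over $[0,\pi]\times[0,2\pi]$ gives $\W(f)\leq\frac52\pi^2$. The surface lies in a round four-sphere. Stereographic projection from a point off the surface takes it to $\R^4$ and preserves $\W$.
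\end{proof}

We turn to Theorem~\ref{thmC}. Let $f:K_r\to\R^n$ be a smooth conformal immersion and write $W=\W(f)$. We view $\R^n$ as $\R^n\times\{0\}\subset\R^{n+1}$. For a point $p=(a,\lambda)\in\R^n\times(0,\infty)$ put
\[
 \rho=|f-p|,\qquad X=\frac{f-p}{\rho^2},
\]
and let $X^\perp$ be the part of $X$ normal to the surface in $\R^{n+1}$. The chain rule gives
\begin{equation}\label{simon}
 \Delta\log\rho^2=4|X^\perp|^2+2\langle H,X^\perp\rangle=\bigl|\tfrac12H+2X^\perp\bigr|^2-\tfrac14|H|^2 .
\end{equation}
Consider the measures
\[
 w=\tfrac14|H|^2\mu,\qquad w_p=\bigl|\tfrac12H+2X^\perp\bigr|^2\mu,\qquad\mu_p=4\lambda^2\rho^{-4}\mu .
\]
By \eqref{simon}, both $w$ and $w_p$ have total mass $W$. The last component of $\frac12H+2X^\perp$ is $-2\lambda\rho^{-2}$, so $w_p\geq\mu_p$. The triangle inequality in $L^2$ and the Gauss--Bonnet theorem give
\begin{equation}\label{L2}
 \int_{K_r}|X^\perp|^2\,d\mu\leq W,\qquad\int_{K_r}|A|^2\,d\mu=4W .
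\end{equation}

The following lemma is the key step.

\begin{lemma}\label{flux}
Let $\gamma$ be a smooth closed curve in the surface with a continuous unit conormal $\nu$. Then
\[
 \dist\Bigl(\int_\gamma\partial_\nu\log\rho^2,\ 4\pi\Z\Bigr)\leq4\pi\int_\gamma\bigl(|A|+|X^\perp|\bigr),
\]
where the integrals are taken with respect to arc length.
\end{lemma}

\begin{proof}
Put $\alpha=\int_\gamma\langle X,\nu\rangle$ and $\varepsilon=\int_\gamma(|A|+|X^\perp|)$. The flux in question is $2\alpha$. Since $\dist(\alpha,2\pi\Z)\leq\frac\pi2|e^{i\alpha}-1|$, it suffices to prove
\begin{equation}\label{phase}
 |e^{i\alpha}-1|\leq4\varepsilon .
\end{equation}
Let $\omega=(f-p)/\rho$. If $|\omega^\top|\leq\frac12$ all along $\gamma$, then $|X|\leq2|X^\perp|$ on $\gamma$. In this case $|\alpha|\leq2\varepsilon$, and \eqref{phase} holds.

Otherwise parametrize $\gamma$ by arc length on $[0,l]$, starting at a point where $|\omega^\top|>\frac12$. Let $\tau$ be the unit tangent, and orient the tangent planes along $\gamma$ by $(\nu,\tau)$. Let $e_1,e_2$ be a positive orthonormal frame that is parallel along $[0,l]$, so that $e_k'=A(\tau,e_k)$. Use it to identify the tangent planes with $\C$. Then $\nu=-i\tau$, and $\omega^\top$ becomes
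\[
 \zeta=\langle\omega,e_1\rangle+i\langle\omega,e_2\rangle .
\]
From $\omega'=(\tau-\langle\omega,\tau\rangle\omega)/\rho$ we obtain
\[
 \zeta'=\frac{\tau-\Re(\bar\zeta\tau)\,\zeta}{\rho}+R=i\,\frac{\Im(\bar\zeta\tau)}{\rho}\,\zeta+\frac{1-|\zeta|^2}{\rho}\,\tau+R,\qquad|R|\leq|A| .
\]
Here $\Im(\bar\zeta\tau)/\rho=\langle X,\nu\rangle$, and $(1-|\zeta|^2)/\rho=|\omega^\perp|^2/\rho\leq|X^\perp|$. Thus
\[
 \bigl|\zeta'-i\langle X,\nu\rangle\zeta\bigr|\leq|A|+|X^\perp| .
\]
Integration with the unimodular factor $\exp(-i\int\langle X,\nu\rangle)$ gives $|\zeta(l)-e^{i\alpha}\zeta(0)|\leq\varepsilon$.

On the other hand, the frames at $0$ and $l$ differ by a rotation of one and the same plane, and $|e_1(l)-e_1(0)|\leq\int_\gamma|A|\leq\varepsilon$. As $\omega(l)=\omega(0)$, this implies $|\zeta(l)-\zeta(0)|\leq\varepsilon$. Hence $|e^{i\alpha}-1|\,|\zeta(0)|\leq2\varepsilon$, and \eqref{phase} follows.
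\end{proof}

Put $L=\pi\max\{r,1/r\}$. We describe $K_r$ conformally as a quotient of the cylinder with coordinates $(s,t)\in(\R/2\pi\Z)\times[0,L]$.
\begin{itemize}
\item If $r\geq1$, take $(s,t)=2\pi(x,y)$. The identifications are $(s,0)\sim(s+\pi,0)$ and $(s,L)\sim(s+\pi,L)$. For $0<t<L$ the circle at height $t$ cuts $K_r$ into two M\"obius bands. Let $N_t$ be the lower one.
\item If $r<1$, take $(s,t)=\frac{2\pi}r(y,x)$. The identification is $(s,0)\sim(-s,L)$.
\end{itemize}
In both cases let
\[
 \Phi_p(t)=\int_0^{2\pi}\partial_t\log\rho^2\,ds,\qquad\delta_p(t)=\dist(\Phi_p(t),4\pi\Z).
\]
By conformality, $\Phi_p(t)$ is the flux of $\log\rho^2$ through the circle at height $t$. If the induced metric is $e^{2u}(ds^2+dt^2)$, then Lemma~\ref{flux} and the Cauchy--Schwarz inequality give
\[
 \delta_p(t)^2\leq64\pi^3\int_0^{2\pi}\bigl(|A|^2+|X^\perp|^2\bigr)e^{2u}\,ds .
\]
With \eqref{L2} we conclude that, for every $p$,
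\begin{equation}\label{quant}
 \int_0^L\delta_p(t)^2\,dt\leq320\pi^3\,W .
\end{equation}

For $r\geq1$ we also need to know that a long M\"obius band carries almost the energy of a projective plane.

\begin{lemma}\label{band}
Let $r\geq1$ and $0<T<L$. There is a point $p$ with $\mu_p(N_T)\geq6\pi-10\pi/T$.
\end{lemma}

\begin{proof}
The metric $(ds^2+dt^2)/\cosh^2t$ identifies $N_T$ conformally with a domain in the round $\R P^2$, whose first nonzero eigenvalue is $6$. Let $m$ be the area measure of $\R P^2$, and let $\chi=1-t/T$ on $N_T$ and $\chi=0$ elsewhere.

Let $\sigma:\R^n\to\mathbb S^n$ be the inverse stereographic projection, and put $S_p=\sigma((f-a)/\lambda)$. This map is conformal with area measure $\mu_p$. Hersch's lemma \cite{Hersch,LY} says that a finite measure on $\mathbb S^n$ without atoms can be given center of mass zero by a M\"obius transformation. Up to an orthogonal map, every M\"obius transformation of $\mathbb S^n$ has the form $\sigma(x)\mapsto\sigma((x-a)/\lambda)$. We can therefore choose $p$ with $\int\chi S_p\,dm=0$.

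Use the components of $\chi S_p$ as test functions on $\R P^2$. Since $|S_p|=1$, the mixed term in $|d(\chi S_p)|^2$ vanishes, and
\[
 6\int\chi^2\,dm\leq\int\bigl(|d\chi|^2+\chi^2|dS_p|^2\bigr)\,dm\leq\frac{2\pi}T+2\mu_p(N_T).
\]
Moreover,
\[
 \int\chi^2\,dm\geq2\pi\int_0^\infty\frac{1-2t/T}{\cosh^2t}\,dt=2\pi\Bigl(1-\frac{2\log2}T\Bigr).
\]
The claim follows, since $12\log2+1<10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We may assume $W<8\pi$. Below, $C$ denotes absolute constants. Recall that $L\geq\pi$.

\smallskip
\emph{Case 1: $r\geq1$.} Lemma~\ref{band}, applied at the two ends of the cylinder with $T=L/3$, gives points $p$ and $q$ with
\[
 w_p(N_{L/3})\geq6\pi-C/L,\qquad w_q(K_r\setminus N_{2L/3})\geq6\pi-C/L .
\]
By \eqref{quant} there is a height $t\in(L/3,2L/3)$ with $\delta_p(t)+\delta_q(t)\leq C/\sqrt L$. Integrating \eqref{simon} over $N_t$ gives $\Phi_p(t)=w_p(N_t)-w(N_t)$, and likewise for $q$. Hence the number $D=\Phi_p(t)-\Phi_q(t)$ satisfies
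\[
 D=w_p(N_t)-w_q(N_t)=w_p(N_t)+w_q(K_r\setminus N_t)-W .
\]
The first expression is at most $W$, and the second is at least $12\pi-W-C/L$. Also $|D-4\pi k|\leq C/\sqrt L$ for some $k\in\Z$. If $k\geq2$, the upper bound for $D$ gives $W\geq8\pi-C/\sqrt L$. If $k\leq1$, the lower bound gives the same conclusion.

\smallskip
\emph{Case 2: $r<1$.} Now $t$ runs through $\R/L\Z$. The function $\Phi_p$ is the derivative of the $L$-periodic function $\int_0^{2\pi}\log\rho^2\,ds$, so it has mean zero. By \eqref{simon},
\begin{equation}\label{strip}
 \Phi_p(t_2)-\Phi_p(t_1)=(w_p-w)\bigl(\{t_1\leq t\leq t_2\}\bigr)\qquad\text{for }t_1<t_2<t_1+L .
\end{equation}
In particular $\max\Phi_p-\min\Phi_p\leq W$.

Divide $K_r$ into eight strips of width $L/8$. One of them, say $\{|t-t_0|\leq L/16\}$, has $w$-measure at most $\pi$. Let $a$ be the image under $f$ of a point at height $t_0$. As $\lambda\to0$, the surface $(f-a)/\lambda$ near this point converges to a plane through the origin, and $\int_{\R^2}4(1+|x|^2)^{-2}dx=4\pi$. We can therefore fix $p=(a,\lambda)$ with $\mu_p(\{|t-t_0|\leq L/32\})\geq3\pi$. Then \eqref{strip} gives
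\[
 \Phi_p(t_0+h)-\Phi_p(t_0-h)\geq2\pi\qquad\text{for }L/32\leq h\leq L/16 .
\]
Hence $\int_0^L|\Phi_p|\geq\pi L/16$. Since the mean is zero, the positive and negative parts of $\Phi_p$ each have integral at least $\pi L/32$.

One of these two parts, call it $F$, is bounded by $W/2=4\pi-\eta$, where $\eta=\frac12(8\pi-W)>0$. Thus $\delta_p\geq\min\{F,\eta\}\geq\eta F/(4\pi)$. By \eqref{quant} and the Cauchy--Schwarz inequality,
\[
 \frac{\eta L}{128}\leq\int_0^L\delta_p\,dt\leq C\sqrt L .
\]
So $8\pi-W\leq C/\sqrt L$ in this case as well.
\end{proof}

It remains to apply the direct method. By a \emph{weak immersion} of a torus $M=\C/\Gamma$ we mean a map $v\in W^{2,2}\cap W^{1,\infty}(M,\R^n)$ such that $|v_x\wedge v_y|$ is essentially bounded below by a positive constant. We use the following two results.

\begin{theorem}[Kuwert and Li {\cite[Theorem~3.1, formula~(3.1) and Section~4]{KL}}]\label{KL}
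Let $g_k$ be smooth metrics on $M$ converging smoothly to the flat metric. Let $f_k:(M,g_k)\to\R^n$ be conformal immersions with bounded Willmore energy. After passing to a subsequence and composing with M\"obius transformations whose poles lie off the surfaces, $f_k$ converges weakly in $W^{2,2}_{\rm loc}$, away from a finite set, to a branched conformal immersion $f\in W^{2,2}(M,\R^n)$.

The limit induces a metric $e^{2u}|dz|^2$. Each $z_0\in M$ has an order $m(z_0)\in\{0,1,2,\dots\}$ such that $u-m(z_0)\log|z-z_0|$ is bounded near $z_0$. For every $a\in\R^n$,
\begin{equation}\label{liyau}
 4\pi\sum_{f(z)=a}\bigl(m(z)+1\bigr)\leq\W(f).
\end{equation}
\end{theorem}

\begin{theorem}[Rivi\`ere \cite{Riv1,Riv2}]\label{Riv}
Let $f$ be a conformal weak immersion of $M$ whose first variation $\delta\W(f)[\xi]=\frac d{d\varepsilon}\big|_{\varepsilon=0}\W(f+\varepsilon\xi)$ vanishes for all $\xi\in C^\infty(M,\R^n)$. Then $f$ is smooth.
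\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Proposition~\ref{example} gives $\beta=\beta_2^n\leq\frac52\pi^2<8\pi$. By Lemma~\ref{moduli} there is a minimizing sequence of conformal immersions $f_k:K_{r_k}\to\R^n$. By Theorem~\ref{thmC} we may assume $r_k\to r\in(0,\infty)$. Identify $M_r$ with $M_{r_k}$ by stretching the $y$-axis, which commutes with $I$. Theorem~\ref{KL}, applied to the double covers, gives an $I$-invariant limit $\tilde f:M_r\to\R^n$.

The integrand of $\W$ is a nonnegative quadratic form in the second derivatives, with coefficients that depend continuously on the first derivatives where these have rank two. Along a subsequence the first derivatives converge almost everywhere. Egorov's theorem and weak lower semicontinuity therefore give
\[
 \W(\tilde f)\leq2\beta<16\pi .
\]
Each fiber of $\tilde f$ consists of pairs $\{z,Iz\}$ with $m(z)=m(Iz)$. By \eqref{liyau}, a nonempty fiber is a single pair and $m\equiv0$. So $\tilde f$ is a conformal weak immersion, and it descends to an injective map $f$ on $K_r$.

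Next we show that every $I$-invariant weak immersion $v$ of $M_r$ satisfies $\W(v)\geq2\beta$. We use the approximation of Schoen and Uhlenbeck \cite{SU}, as in \cite[Section~2]{KL}. Let $v_\varepsilon$ be the mollification of $v$ with a radial kernel; it is again $I$-invariant. By Poincar\'e's inequality,
\[
 \varepsilon^{-2}\int_{B_\varepsilon(z)}|dv-dv_\varepsilon(z)|^2\leq C\int_{B_\varepsilon(z)}|D^2v|^2,
\]
and the right side tends to zero uniformly in $z$. Thus $dv_\varepsilon$ stays uniformly close to the essential range of $dv$, which is a compact set of matrices of rank two. For small $\varepsilon$ the map $v_\varepsilon$ is therefore a smooth immersion of $K_r$. Since $v_\varepsilon\to v$ in $W^{2,2}$, dominated convergence gives $\W(v)=\lim\W(v_\varepsilon)\geq2\beta$, with energies taken on $M_r$.

Consequently $\W(\tilde f)=2\beta$, and $\tilde f$ minimizes $\W$ among $I$-invariant weak immersions. For every smooth $\xi:M_r\to\R^n$, the invariance of $\W$ under reparametrization now yields
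\[
 \delta\W(\tilde f)[\xi]=\tfrac12\,\delta\W(\tilde f)[\xi+\xi\circ I]=0 .
\]
By Theorem~\ref{Riv}, $\tilde f$ is smooth. Hence $f$ is a smooth embedding of $K_r$ with $\W(f)=\beta$.
\end{proof}

For $n=4$ the minimizer has $|e(f)|<4$ by Proposition~\ref{wintgen}. As it is embedded, \cite{Massey} shows that $e(f)=0$.

\begin{thebibliography}{99}

\bibitem{AHS} M.~F. Atiyah, N.~J. Hitchin and I.~M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A 362 (1978), 425--461.

\bibitem{BK} M.~Bauer and E.~Kuwert, \emph{Existence of minimizing Willmore surfaces of prescribed genus}, Int. Math. Res. Not. 2003, no.~10, 553--576.

\bibitem{BR} Y.~Bernard and T.~Rivi\`ere, \emph{Energy quantization for Willmore surfaces and applications}, Ann. of Math. 180 (2014), 87--136.

\bibitem{BHM} P.~Breuning, J.~Hirsch and E.~M\"ader-Baumdicker, \emph{Existence of minimizing Willmore Klein bottles in Euclidean four-space}, Geom. Topol. 21 (2017), 2485--2526.

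\bibitem{BFLPP} F.~Burstall, D.~Ferus, K.~Leschke, F.~Pedit and U.~Pinkall, \emph{Conformal geometry of surfaces in $S^4$ and quaternions}, Lecture Notes in Math. 1772, Springer, 2002.

\bibitem{Friedrich} T.~Friedrich, \emph{On surfaces in four-spaces}, Ann. Global Anal. Geom. 2 (1984), 257--287.

\bibitem{Gir} A.~Girouard, \emph{Fundamental tone, concentration of density to points and conformal degeneration on surfaces}, arXiv:math/0510279.

\bibitem{Hersch} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970), A1645--A1648.

\bibitem{HM} J.~Hirsch and E.~M\"ader-Baumdicker, \emph{A note on Willmore minimizing Klein bottles in Euclidean space}, Adv. Math. 319 (2017), 67--75.

\bibitem{Hirsch} M.~W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959), 242--276.

\bibitem{JNP} D.~Jakobson, N.~Nadirashvili and I.~Polterovich, \emph{Extremal metric for the first eigenvalue on a Klein bottle}, Canad. J. Math. 58 (2006), 381--400.

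\bibitem{KKMS} M.~Karpukhin, R.~Kusner, P.~McGrath and D.~Stern, \emph{Nonorientable minimal surfaces embedded in the round $4$-sphere}, arXiv:2608.23890.

\bibitem{KL} E.~Kuwert and Y.~Li, \emph{$W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$}, Comm. Anal. Geom. 20 (2012), 313--340.

\bibitem{KS} E.~Kuwert and R.~Sch\"atzle, \emph{Closed surfaces with bounds on their Willmore energy}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 605--634.

\bibitem{LY} P.~Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

\bibitem{Massey} W.~S. Massey, \emph{Proof of a conjecture of Whitney}, Pacific J. Math. 31 (1969), 143--156.

\bibitem{MS} S.~M\"uller and V.~\v Sver\'ak, \emph{On surfaces of finite total curvature}, J. Differential Geom. 42 (1995), 229--258.

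\bibitem{NW} R.~Ni and P.~Wang, \emph{Willmore energy estimates for Klein bottles}, arXiv:2609.36519.

\bibitem{Riv1} T.~Rivi\`ere, \emph{Analysis aspects of Willmore surfaces}, Invent. Math. 174 (2008), 1--45.

\bibitem{Riv2} T.~Rivi\`ere, \emph{Variational principles for immersed surfaces with $L^2$-bounded second fundamental form}, J. Reine Angew. Math. 695 (2014), 41--98.

\bibitem{SU} R.~Schoen and K.~Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\bibitem{Simon} L.~Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993), 281--326.

\bibitem{Wintgen} P.~Wintgen, \emph{Sur l'in\'egalit\'e de Chen--Willmore}, C. R. Acad. Sci. Paris 288 (1979), A993--A995.

\end{thebibliography}

\end{document}
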